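\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sand}{$\mathsf{f}$-$\mathsf{SAND}$}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Tight Approximability of Single-sink\\ Fractionally Subadditive Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In single-sink fractionally subadditive network design, one buys integer edge capacities so that any one of $k$ given groups of terminals can send a unit of flow from each of its members to a root. Guruganesh, Iglesias, Ravi and Sanit\`a gave a $\frac32$-approximation for $k=2$ and conjectured that a constant factor is achievable for all $k$.

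We improve the factor for $k=2$ to $\frac43$, which is exactly the integrality gap of the cut relaxation. For general $k$ we give an $O(k^{1/3})$-approximation, where the previous bound in terms of $k$ was linear. We then prove that this is optimal up to a constant factor unless $\mathsf{NP}=\mathsf{RP}$. Under that assumption the conjecture is false. It does hold on planar graphs and on graphs without Steiner vertices, where our algorithm is an $O(1)$-approximation.
\end{abstract}

\noindent\textbf{Keywords:} Robust network design, approximation algorithms, hardness of approximation, Lipschitz extension.

\section{Introduction}

This paper determines the approximability of \emph{single-sink fractionally subadditive network design} (\sand) as a function of the number of demand scenarios. The input is a connected undirected graph $G=(V,E)$ on $n$ vertices with costs $w_e\ge0$, a root $r$, and \emph{colors} $C_1,\dots,C_k\subseteq V\setminus\{r\}$. We must buy integer capacities $x$ of least cost $w(x)=\sum_e w_ex_e$ such that, for each color separately, all vertices of that color can send one unit of flow to $r$ at the same time. By the max-flow min-cut theorem, this is the program
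\begin{equation}\tag{IP}
\min\Big\{w(x)\ :\ x(\delta(S))\ge \max_{i\in[k]}|C_i\cap S|\ \ \forall S\subseteq V\setminus\{r\},\quad x\in\mathbb Z_{\ge0}^E\Big\},
\end{equation}
where $\delta(S)$ is the set of edges leaving $S$. We write $\OPT$ for its value and $\LP$ for the value of its linear relaxation, which can be solved in polynomial time. The vertices of $T=\{r\}\cup\bigcup_iC_i$ are \emph{terminals}, and the others are \emph{Steiner vertices}. We allow colors to be multisets, since a repeated terminal can be replaced by pendant vertices attached at zero cost.

The problem is due to Oriolo, Sanit\`a and Zenklusen~\cite{OSZ13}, who noted that it contains Steiner tree and admits approximation factors $k$ and $O(\log|T|)$. Guruganesh, Iglesias, Ravi and Sanit\`a~\cite{GIRS17} proved that two colors already make it $\mathsf{NP}$-hard, and gave a $\frac32$-approximation for that case. They conjectured that there is an $O(1)$-approximation for all $k$, and asked whether the integrality gap of (IP) can exceed $2$. We are not aware of later progress on these bounds or questions.

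\subsection{Our results}
\begin{enumerate}
\item For $k=2$, the matching algorithm of~\cite{GIRS17} is a $\frac43$-approximation. This is tight for the algorithm, and it equals the integrality gap (Theorem~\ref{thm:two}).

\item For every $k$, we give a polynomial-time algorithm with approximation factor
\[O\big(\min\{k^{1/3},\ \log|T|/\log\log|T|\}\big),\]
which improves both bounds of~\cite{OSZ13}. The factor is $O(1)$ if $G$ is planar or has no Steiner vertices (Theorem~\ref{thm:alg}).

\item For every fixed $k$, no polynomial-time algorithm does better than $\Omega(k^{1/3})$ unless $\mathsf{NP}=\mathsf{RP}$ (Theorem~\ref{thm:hard}). Under this assumption the best possible factor is therefore $\Theta(k^{1/3})$, and the conjecture of~\cite{GIRS17} fails. Only $\mathsf{APX}$-hardness was known.

\item Unconditionally, the worst integrality gap of (IP) with $k$ colors is $\Theta(k^{1/3})$ (Appendix~\ref{app:gap}).

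\item \textbf{Open Questions.} Can $\frac43$ be beaten for two colors? Can our reduction be derandomized? What is the best factor as a function of $n$?
\end{enumerate}

\subsection{Related work}
Lau and Zhou~\cite{LZ20} round fractional networks by spectral methods, with an additive loss of $O(n\max_e w_e)$. Our rounding has an additive loss proportional to the cost of a minimum spanning tree. It applies the sparsifiers of Batson, Spielman and Srivastava~\cite{BSS12} at each distance scale. The idea of paying for all scales from one decreasing potential comes from work on light spanners~\cite{BLW19,LS23}.

Makarychev and Makarychev~\cite{MM16} showed that the cost of eliminating Steiner vertices from a network is governed by Lipschitz extension. We adopt this point of view. Our gadget is modeled on the classical lower bounds for extension that come from projection constants~\cite{G60,JL84}, and we use Matou\v sek's extension theorem for trees~\cite{M90}.

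Geometric gap instances were turned into hardness results for $0$-extension by Manokaran et al.~\cite{MNRS08}; see also the recent work of Chen and Zhu~\cite{CZ26}. Subsampling a constraint system to obtain low degree or high girth is an established technique~\cite{T01,DKR16,LM24}. The closest analysis to ours is that of Lee and Manurangsi~\cite{LM24}, who take a union bound over all labelings. We instead count short descriptions of labelings, in the spirit of sample compression~\cite{LW86}, and so need no relation between soundness and alphabet size.

\section{$4/3$-approximation for two colors}

Throughout, $d$ is the shortest-path metric of $G$. We orient the edges arbitrarily and treat flows as signed vectors. Then $x$ is feasible exactly when each color $i$ has a flow $g_i$ to the root with $|g_i(e)|\le x_e$ for all $e$.

The \emph{matching algorithm} of~\cite{GIRS17} pads the smaller color with copies of $r$. It gives each pair $(u,v)\in C_1\times C_2$ the cost of a cheapest Steiner tree on $\{u,v,r\}$ and finds a minimum-cost perfect matching. For each matched pair it buys one new unit of capacity on that tree.

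\begin{theorem}\label{thm:two}
For $k=2$, the matching algorithm returns a solution of cost at most $\frac43\LP$. Its approximation ratio and the integrality gap of (IP) are both exactly $\frac43$.
\end{theorem}
\begin{proof}
Let $x$ be an optimal fractional solution, with flows $g_1,g_2$. On every edge,
\[|g_1(e)+g_2(e)|+|g_1(e)-g_2(e)|=2\max\{|g_1(e)|,|g_2(e)|\}\le 2x_e .\]
The flow $g_1+g_2$ sends a unit from every member of either color to $r$, so it costs at least the sum of their distances to $r$. The flow $g_1-g_2$ has supplies $C_1$ and demands $C_2$, so it costs at least as much as a perfect matching $\mathcal M$ between $C_1$ and $C_2$ of least $d$-length. Hence
\[\sum_{(u,v)\in\mathcal M}\big(d(u,r)+d(v,r)+d(u,v)\big)\le2\LP .\]
The two shortest sides of the triangle $u,v,r$ connect its corners and cost at most $\frac23$ of its perimeter. So the algorithm pays at most $\frac43\LP$.

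Now let $G$ be a triangle $u,v,r$ with unit costs. For $C_1=\{u\}$ and $C_2=\{v\}$, the vector $x\equiv\frac12$ is feasible and costs $\frac32$, while $\OPT=2$. If both terminals are doubled, then $x\equiv1$ is feasible and costs $3$, while the algorithm pays $4$.
\end{proof}

\section{$O(k^{1/3})$-approximation for $k$ colors}

\begin{theorem}\label{thm:alg}
A solution to \sand{} of cost $O(\min\{k^{1/3},\log|T|/\log\log|T|\})\cdot\LP$ can be found in polynomial time. If $G$ is planar or $T=V$, the cost is $O(1)\cdot\LP$.
\end{theorem}

Let $\LP_T$ be the value of the relaxation on the complete graph on $T$ with costs $d$. We first compare $\LP_T$ with $\LP$, and then round a solution on $T$ with constant loss.

\subsection{Simplifying Assumptions}
By scaling costs and contracting edges of cost zero, we assume that all costs are positive integers. Let $\MST$ be the cost of a minimum spanning tree of $(T,d)$. A fractional solution on $T$ has capacity at least $1$ across every cut, so the standard bound for the cut relaxation~\cite{GW95} gives
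\begin{equation}\label{eq:mst}
\MST\le2\LP_T .
\end{equation}

We regard an edge $e$ as a segment of length $w_e$, and freely use two operations: subdividing an edge at a point, and adding a new edge $uv$ of length $d(u,v)$. Neither changes existing distances. An integral solution can be carried back at no extra cost. For a subdivided edge we take the least capacity of its pieces, and for a new edge we move its capacity to a shortest path.

\subsection{Understanding the cost of Steiner vertices}
For $\psi:V\to\R^k$, let $\val(\psi)=\sum_i\sum_{v\in C_i}\psi_i(v)$. If $\psi(r)=0$ and $x$ is feasible with flows $g_i$, then
\begin{equation}\label{eq:weak}
\val(\psi)=\sum_{uv\in E}\sum_ig_i(uv)\big(\psi_i(u)-\psi_i(v)\big)\le\sum_{uv\in E}x_{uv}\|\psi(u)-\psi(v)\|_1 .
\end{equation}
Duality for the flow formulation says that $\LP$ is the maximum of $\val(\psi)$ over all $1$-Lipschitz maps $\psi:(V,d)\to\ell_1^k$ with $\psi(r)=0$. The same holds for $\LP_T$, with $T$ in place of $V$.

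To compare the two values, we need not extend a map from $T$ to $V$ exactly. It is enough to dominate it on $T$, and this freedom gives the exponent $\frac13$.

\begin{lemma}\label{lem:third}
$\LP_T\le6k^{1/3}\LP$.
\end{lemma}
\begin{proof}
Let $\varphi:T\to\ell_1^k$ be an optimal dual solution for $\LP_T$. For each $a\in\{\pm1\}^k$, the real function $\langle a,\varphi(\cdot)\rangle$ is $1$-Lipschitz on $T$. It has the $1$-Lipschitz extension $h_a(u)=\min_{v\in T}(\langle a,\varphi(v)\rangle+d(u,v))$ to $V$. Put $F(u)=\E_a[h_a(u)\,a]$, with $a$ uniform. Then $F=\varphi$ on $T$. The coordinates of $a$ are orthonormal random variables, so Bessel's inequality gives
\[\|F(u)-F(v)\|_2^2\le\E_a\big(h_a(u)-h_a(v)\big)^2\le d(u,v)^2 .\]

Let $s=\lceil k^{2/3}\rceil$, and let $\theta(u)=\max_{|I|=s}\frac1s\sum_{i\in I}F_i(u)$ be the average of the $s$ largest coordinates of $F(u)$. At most $s$ coordinates of $F(u)$ exceed $\theta(u)$, and $\theta$ is $(1/\sqrt s)$-Lipschitz by Cauchy--Schwarz. Define
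\[\psi_i(u)=\max\{F_i(u)-\theta(u),0\}+d(u,r)/s .\]
Then $\psi(r)=0$. For $v\in T$ we have $\theta(v)\le\|\varphi(v)\|_1/s\le d(v,r)/s$, so $\psi_i(v)\ge\varphi_i(v)$. Thus $\val(\psi)\ge\LP_T$.

For any $u,v$, there are at most $2s$ coordinates in which the first term of $\psi_i$ is nonzero at $u$ or at $v$. Therefore
\[\|\psi(u)-\psi(v)\|_1\le\Big(\sqrt{2s}+\frac{2s}{\sqrt s}+\frac ks\Big)d(u,v)\le6k^{1/3}d(u,v),\]
using $k^{2/3}\le s\le2k^{2/3}$. Now apply~\eqref{eq:weak}.
\end{proof}

\begin{lemma}\label{lem:zero}
$\LP_T\le O(\log|T|/\log\log|T|)\cdot\LP$. If $G$ is planar or $T=V$, then $\LP_T\le O(1)\cdot\LP$.
\end{lemma}
\begin{proof}
The $0$-extension theorems give, for any $x\ge0$, a map $\pi:V\to T$ that fixes $T$ and satisfies $\sum_{uv\in E}x_{uv}d(\pi(u),\pi(v))\le\gamma\,w(x)$. Here $\gamma=O(\log|T|/\log\log|T|)$ in general~\cite{FHRT03}, $\gamma=O(1)$ for planar $G$~\cite{CKR04}, and trivially $\gamma=1$ if $T=V$. Take $x$ optimal and move the capacity of each edge $uv$ to $\pi(u)\pi(v)$. A set $S\subseteq T\setminus\{r\}$ then has the cut capacity of $\pi^{-1}(S)$, which contains the same terminals. So the result is feasible on $T$.
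\end{proof}

\subsection{The Backbone}
Let $\rho_j=5^j$. A pair of distinct terminals $u,v$ has \emph{level} $j$ if $\rho_j/5<d(u,v)\le\rho_j$. Let $J$ be the highest level that occurs, so that $\sum_{j=0}^J\rho_j\le7\,\MST$. For a subgraph $K$, we write $d_K$ for distance within $K$.

\begin{lemma}\label{lem:backbone}
In polynomial time we can find a subgraph $K$ of length at most $6\,\MST$, and sets $P_0,\dots,P_J$ of its vertices with $\sum_j\rho_j|P_j|\le13\,\MST$, such that every pair $u,v$ of level $j$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $d_K(u,v)\le16\rho_j$;
\item[(ii)] $d_K(u,P_j)\le14\rho_j$ and $d_K(v,P_j)\le14\rho_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add a minimum spanning tree $R_0$ of $(T,d)$ as new edges, and start with $K=R_0$. The graph $K$ will only grow. Before round $j$ we have a tree $R_j\subseteq K$, rooted at $r$, such that $d_K(u,R_j)\le\rho_j$ for all $u\in T$. Write $\rho=\rho_j$. The round has three steps.

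\emph{Trim.} Let $R$ be the subtree formed by $r$ and all points of $R_j$ that have a descendant at tree distance at least $\rho$. Every point of $R_j$ is within tree distance $\rho$ of $R$. So for each terminal $u$ we can fix $u'\in R$ with $d_K(u,u')\le2\rho$. Suppose $R$ has $\lambda$ leaves other than $r$. Below each of them a path of length $\rho$ was removed, so the tree became shorter by at least $\lambda\rho$. Initialize $P_j$ with $r$ and the leaves and branch points of $R$. These are at most $2\lambda+1$ points.

\emph{Select.} As long as there is a pair $u,v$ of level $j$, in either order, with
\[d_R(u',v')>12\rho\quad\text{and}\quad d_R(u',P_j)>12\rho,\]
record $(u',v')$ and add both points to $P_j$. When this stops, every pair of level $j$ satisfies (i) or (ii). Let $(a_1,b_1),\dots,(a_m,b_m)$ be the recorded pairs. Then $|P_j|\le2\lambda+2m+1$, and $d(a_i,b_i)\le5\rho$ for each $i$.

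\emph{Shorten.} Let $I_i$ be the closed ball of radius $6\rho$ around $a_i$ in $R$. It contains no root, leaf or branch point, so it is a path with midpoint $a_i$. The paths $I_i$ are pairwise disjoint, and $b_i\notin I_i$. Draw an arc $i\to i'$ when $b_i\in I_{i'}$. This digraph has no loops and has outdegree at most one, so it can be $3$-colored greedily. Choose an independent set of at least $m/3$ indices.

We process the chosen indices one at a time. When we reach $i$, independence ensures that $b_i$ is still in the tree and that all points of $I_i$ are present and have degree two. The tree path from $a_i$ to $b_i$ therefore begins with one half of $I_i$. Delete the interior of that half from the tree, but not from $K$. Add a new edge $a_ib_i$ to both the tree and $K$. The result is again a tree. It is shorter by at least $6\rho-5\rho=\rho$, and $K$ is longer by at most $5\rho$.

Call the final tree $R_{j+1}$. It contains both ends of each deleted half, so every point of $R$ is within $K$-distance $3\rho$ of it. Hence $d_K(u,R_{j+1})\le5\rho=\rho_{j+1}$ for all $u\in T$, as the next round requires.

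Round $j$ shortens the tree by at least $(\lambda+m/3)\rho_j\ge(|P_j|-1)\rho_j/6$, and the total shortening is at most $\MST$. This gives $\sum_j\rho_j|P_j|\le6\,\MST+7\,\MST$. It also shows that the edges $a_ib_i$ have total length at most $5\,\MST$.

Finally, $J$ is polynomial in the input size and each pair of terminals is recorded at most once. Trimming does not increase the number of leaves, and each exchange adds at most one. So only polynomially many subdivisions are made, and all lengths can be kept integral.
\end{proof}

\subsection{The Algorithm}
We use the following consequence of~\cite{BSS12}. Given capacities $z\ge0$ on the pairs of a set $P$, one can find in polynomial time capacities $\tilde z\ge0$, supported on $O(|P|)$ pairs from the support of $z$, such that $z(\delta(S))\le\tilde z(\delta(S))\le2z(\delta(S))$ for all $S\subseteq P$. Summing over singletons gives $\|\tilde z\|_1\le2\|z\|_1$.

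\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute an optimal fractional solution $x$ on $T$, and the backbone of Lemma~\ref{lem:backbone}. Move the capacity $x_{uv}$ of each pair of level $j$ onto a walk from $u$ to $v$, as follows. In case (i), use a shortest path in $K$. In case (ii), follow $K$ from $u$ to a nearest $p\in P_j$, take a new edge to the point $p'\in P_j$ nearest to $v$ in $K$ (unless $p=p'$), and follow $K$ to $v$. The walk has length at most $28\rho_j$ inside $K$, and $d(p,p')\le29\rho_j$.

Let $z$ be the total capacity placed on $K$, and let $z^j$ be the total placed on the new edges of level $j$. Together they are feasible. Since $\rho_j<5d(u,v)$ for each pair of level $j$,
\[w(z)\le140\,\LP_T\qquad\text{and}\qquad\sum_j\rho_j\|z^j\|_1\le5\,\LP_T .\]
Sparsify each $z^j$ on $P_j$, and output $\lceil z\rceil+\sum_j\lceil\tilde z^j\rceil$. No cut has lost capacity, so this integral solution is feasible. Its cost is at most
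\[140\,\LP_T+6\,\MST+\sum_j29\rho_j\big(2\|z^j\|_1+O(|P_j|)\big)=O(\LP_T+\MST).\]
By~\eqref{eq:mst} this is $O(\LP_T)$. Lemmas~\ref{lem:third} and~\ref{lem:zero} finish the proof.
\end{proof}

\section{Hardness for $k$ colors}\label{sec:hard}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that, for every fixed $k\ge8$, \sand{} with $k$ colors has no polynomial-time $ck^{1/3}$-approximation unless $\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

We first build a gadget in which Steiner vertices save a factor of $\Omega(k^{1/3})$, and show that forests cannot achieve this saving. We then combine the gadget with a $2$-to-$2$ game. A good labeling lets us imitate the cheap solution of the gadget. If there is no good labeling, every affordable network is close to a forest.

\subsection{The Gadget}
Fix $k\ge8$, and from now on let $s=\lfloor k^{2/3}\rfloor$. Note that $s\le k/2$.

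\begin{lemma}\label{lem:gadget}
There is an instance with $k$ colors that consists of a connected bipartite graph $H$ with unit costs, and a root joined to every vertex of $H$ at the same integer cost $M$. It comes with a map $\varphi:\bigcup_iC_i\to\R^k_{\ge0}$ of value $Y=\val(\varphi)>0$ such that:
\begin{enumerate}
\item[(a)] $\|\varphi(p)-\varphi(p')\|_1\le d_H(p,p')$ and $\|\varphi(p)\|_1\le M$ for all $p,p'$;
\item[(b)] there is an integral solution $x$ of cost $W\le12Y/\sqrt s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\{\pm1\}^k$, $\alpha=|A|$, $L=4\alpha$ and $m=Ls$. Let $Z$ and $Z_0$ be the sets of vectors in $\{0,\dots,m\}^k$ with exactly $s$ and exactly $s-1$ nonzero coordinates, respectively. Define the injective linear map
\[\Phi:\mathbb Z^k\to\mathbb Z^A,\qquad\Phi(z)=(\langle a,z\rangle)_{a\in A},\]
and the boxes $Q=\{0,\dots,L-1\}^A$ and $Q^+=\{-1,\dots,L\}^A$. We have $|Q^+|/|Q|=(1+2/L)^\alpha\le2$.

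Let $H$ be the grid graph on a box in $\mathbb Z^A$ that contains $\Phi(z)+Q^+$ for all $z\in Z\cup Z_0$. Its metric is the $\ell_1$ distance. Set
\[C_i=\{\Phi(z):z\in Z,\ z_i=m\},\qquad\varphi(\Phi(z))=\frac{\alpha}{2\sqrt s}\,z,\qquad M=\Big\lceil\frac{\alpha m\sqrt s}2\Big\rceil\le\alpha m\sqrt s .\]
Then $\sum_i|C_i|=s|Z|/m$, and so $\val(\varphi)=\alpha|Z|\sqrt s/2$.

The bound $\|\varphi(p)\|_1\le M$ is immediate. A difference $y$ of two vectors in $Z$ has at most $2s$ nonzero coordinates. Khintchine's inequality $\E_a|\langle a,y\rangle|\ge\|y\|_2/\sqrt2$~\cite{S76} therefore gives $\|\Phi(y)\|_1\ge\alpha\|y\|_1/(2\sqrt s)$. This proves (a).

For (b), let $\mu_z$ be the uniform distribution on $\Phi(z)+Q$, and let $\mathbf e_i$ be the $i$th unit vector. We install three kinds of capacity, cumulatively.
\begin{itemize}
\item For each $z\in Z$, put $1/|Q|$ on every edge inside $\Phi(z)+Q^+$. This costs at most $2\alpha|Z|$ in total. For any $i$, the capacity bought for $z$ can carry $\mu_z$ to $\mu_{z-\mathbf e_i}$. Indeed, $\Phi(\mathbf e_i)\in\{\pm1\}^A$, so each point can move by changing its coordinates one at a time in a fixed order. These paths stay inside $\Phi(z)+Q^+$. They are translates of a path with exactly one edge in each direction, so they are edge-disjoint.
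\item For each $i$ and each $z\in Z$ with $z_i=m$, buy shortest paths that spread one unit from $\Phi(z)$ to $\mu_z$, and shortest paths that collect $\mu_{z-m\mathbf e_i}$ at $\Phi(z-m\mathbf e_i)$. This costs at most $2\alpha L\cdot s|Z|/m=2\alpha|Z|$.
\item For each $z\in Z_0$, put one unit on the edge from $\Phi(z)$ to $r$. Since $|Z_0|=\frac{s|Z|}{(k-s+1)m}\le\frac{2s|Z|}{km}$, this costs at most $2\alpha|Z|s^{3/2}/k\le2\alpha|Z|$.
\end{itemize}
A terminal $\Phi(z)\in C_i$ sends its unit along
\[\Phi(z)\to\mu_z\to\mu_{z-\mathbf e_i}\to\dots\to\mu_{z-m\mathbf e_i}\to\Phi(z-m\mathbf e_i)\to r .\]
For different terminals of color $i$ the lines $\{z,z-\mathbf e_i,\dots,z-m\mathbf e_i\}$ are disjoint, so these terminals use separately bought capacity. The solution is thus feasible, and it costs at most $6\alpha|Z|=12\val(\varphi)/\sqrt s$.

All capacities are multiples of $1/|Q|$. Multiplying them by $|Q|$, and repeating each terminal $|Q|$ times, gives (b).
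\end{proof}

Matou\v sek~\cite{M90} proved that a $1$-Lipschitz map from a subset of a metric tree to any Banach space extends to the whole tree, with Lipschitz constant at most an absolute constant $\beta_0\ge1$. Let $\beta=2\beta_0$.

\begin{lemma}\label{lem:forest}
Let $F$ be a forest with a graph homomorphism to $H$. There is a map $\psi:V(F)\to\R^k_{\ge0}$ such that $\psi(u)=\varphi(p)$ whenever $u$ is sent to a terminal $p$, $\|\psi(u)\|_1\le M$ for all $u$, and $\|\psi(u)-\psi(v)\|_1\le\beta$ for every edge $uv$ of $F$.
\end{lemma}
\begin{proof}
A homomorphism does not increase distances, so by (a) the prescribed values are $1$-Lipschitz on each tree of $F$. Extend them by Matou\v sek's theorem, using $0$ on trees with no prescribed value. Replace negative coordinates by $0$, and then apply the radial retraction onto the $\ell_1$ ball of radius $M$. These two maps are $1$-Lipschitz and $2$-Lipschitz, respectively, and both fix the prescribed values.
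\end{proof}

\subsection{The Reduction}
A \emph{game} has left variables, right variables, a label set $[q]$, and constraints indexed by $b\in[N]$. Constraint $b$ consists of a left variable $u_b$, a right variable $v_b$, and a set of allowed label pairs. This set is the disjoint union of two matchings in $[q]\times[q]$, not necessarily perfect. The \emph{value} of the game is the largest fraction of constraints satisfied by a labeling. The definition includes $2$-to-$1$ games and bipartite $2$-to-$2$ games.

\begin{theorem}[$2$-to-$2$ Games Theorem~\cite{DKKMS18,KMS23}]\label{thm:games}
For every $\varepsilon>0$ there is $q\ge2$ such that it is $\mathsf{NP}$-hard to distinguish games with label set $[q]$ of value at least $1-\varepsilon$ from those of value at most $\varepsilon$.
\end{theorem}

The following constants depend only on $k$:
\begin{gather*}
D=(16M)^2,\qquad\Lambda=2D|E(H)|,\qquad\Delta=D\Lambda,\qquad\eta=\tfrac14(\Delta+1)^{-kM},\\
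\ell=\lceil2DY/\eta\rceil,\qquad\Gamma=2^\ell(\Delta+2\ell+3)^{3\ell}.
\end{gather*}
Choose $0<\varepsilon\le1/D$ so small that
\begin{equation}\label{eq:eps}
(2\Gamma)^\Lambda(\ell^2\varepsilon)^\eta\le\tfrac14,
\end{equation}
and take $q$ from Theorem~\ref{thm:games}. Given a game, repeat every constraint $\kappa=Dq\Lambda^q$ times, which preserves its value. Let $N$ be the resulting number of constraints.

\paragraph{Slots and links.}
Call the two sides of $H$ left and right. A \emph{slot} is a pair $(p,j)\in V(H)\times[N]$. It \emph{represents} $u_j$ if $p$ is on the left, and $v_j$ if $p$ is on the right. For each edge $e=pp'$ of $H$, with $p$ on the left, we draw $2DN$ \emph{links} of \emph{type} $e$. All links are independent. To draw one, choose uniformly at random
\begin{itemize}
\item a constraint $b\in[N]$ and one of its two matchings;
\item a slot $(p,j)$ that represents $u_b$ and, independently, a slot $(p',j')$ that represents $v_b$.
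\end{itemize}
The link joins these two slots and carries that matching. Each of $j$ and $j'$ is uniform on $[N]$.

Next we \emph{discard} every link that meets a slot with more than $\Delta$ links, or that lies on a cycle of at most $q$ links. Two parallel links count as a cycle. The other links \emph{survive}.

\paragraph{The instance.}
The graph $\widetilde H$ has $q$ \emph{nodes} $(p,j,\sigma)$, $\sigma\in[q]$, in each slot $(p,j)$. Each surviving link contributes the edges of its matching between the nodes of its two slots, at unit cost. The map $(p,j,\sigma)\mapsto p$ is a homomorphism from $\widetilde H$ to $H$.

To obtain $G$, merge the $q$ nodes of slot $(p,j)$ into one vertex whenever $p$ is a terminal of the gadget, keeping parallel edges. In each color, this vertex has $D$ times the multiplicity of $p$. Finally, join every vertex to a root $r$ at cost $M$. For fixed $k$ the instance has size $O(N)$.

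The next two claims are proved in Appendix~\ref{app:missing}.

\begin{claim}\label{clm:discard}
Each link is discarded with probability at most $3/D$.
\end{claim}

\begin{claim}\label{clm:forest}
If the game has value at most $\varepsilon$, then the following holds with probability at least $\frac34$. Every subgraph of $\widetilde H$ with at most $\ell$ nodes in each slot can be made a forest by removing the edges of at most $\eta N$ links.
\end{claim}

\subsection{Completeness}
\begin{lemma}\label{lem:yes}
If the game has value at least $1-\varepsilon$, then $\OPT\le8DNW$ with probability at least $\frac34$.
\end{lemma}
\begin{proof}
Fix a labeling of value at least $1-\varepsilon$. In each slot, \emph{choose} the node that bears the label of the represented variable. A link is \emph{good} if its matching joins the two chosen nodes. If the constraint of the link is satisfied, this has probability $\frac12$, and otherwise it has probability $0$.

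Fix an edge $e$ of $H$ and an end $p$ of $e$. The number of good links of type $e$ at $(p,j)$ is binomial with mean at most $D$, so its standard deviation is at most $\sqrt D$. The sum of these means over $j$ is at least $(1-\varepsilon)DN$. By Claim~\ref{clm:discard}, the expected number of discarded links of type $e$ is at most $6N$. Hence the number $n_{e,p,j}$ of good surviving links of type $e$ at $(p,j)$ satisfies
\[\E\sum_j|n_{e,p,j}-D|\le(\sqrt D+\varepsilon D+6)N\le8\sqrt D\,N .\]

Let $x$ be the solution of Lemma~\ref{lem:gadget}, with flows $g_i$. For each good surviving link of type $e$, install $x_e$ on its edge between the chosen nodes. On the root edge of the chosen node of $(p,j)$, install
\[Dx_{pr}+\sum_{e\in E(H):\,p\in e}x_e\,|n_{e,p,j}-D| .\]
To route color $i$, send $g_i(e)$ across each of these edges of type $e$, and send $Dg_i(pr)$ on the root edge. Flow conservation at the chosen node of $(p,j)$ then fails by at most the sum in the display, and we correct it on the root edge. So this integral solution is feasible. Its expected cost is at most
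\[DNW+M\cdot2W\cdot8\sqrt D\,N=2DNW,\]
and Markov's inequality proves the lemma.
\end{proof}

\subsection{Soundness}
\begin{lemma}\label{lem:no}
If the conclusion of Claim~\ref{clm:forest} holds, then $\OPT\ge DNY/(2\beta+2)$.
\end{lemma}
\begin{proof}
Let $y$ be an integral solution. We may assume that $w(y)\le DNY$. Let $E_y$ be the set of edges of $\widetilde H$ with positive capacity. By integrality, $|E_y|\le DNY$.

Call a slot \emph{heavy} if $E_y$ touches more than $\ell$ of its nodes. There are at most $2DNY/\ell\le\eta N$ heavy slots. Apply Claim~\ref{clm:forest} to the subgraph formed by the edges of $E_y$ that avoid heavy slots. Call a slot \emph{bad} if it is heavy or is the left slot of one of the removed links. There are at most $2\eta N$ bad slots, and the edges of $E_y$ that avoid them form a forest $F$ on $V(\widetilde H)$. Let $\psi$ be the map that Lemma~\ref{lem:forest} gives for $F$.

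We now lower $\psi$ to zero near the bad slots. For a node $u$, let $h(u)$ be the least number of surviving links on a path from its slot to a bad slot, truncated at $kM$. Define
\[\psi'_i(u)=\min\{\psi_i(u),\,h(u)/k\},\qquad\psi'(r)=0 .\]
This map is constant on each merged slot, so it is defined on $G$. Each edge with positive capacity is of one of three kinds.
\begin{itemize}
\item Along an edge of $F$, $h$ changes by at most $1$. So $\psi'$ changes by at most $\beta+1$ in $\ell_1$ norm.
\item Any other edge of $E_y$ has $h=0$ at one end and $h\le1$ at the other. So $\psi'$ changes by at most $1$.
\item Along a root edge, $\psi'$ changes by at most $M$, which is the cost of that edge.
\end{itemize}
By~\eqref{eq:weak}, $\val(\psi')\le(\beta+1)w(y)$.

Every slot meets at most $\Delta$ surviving links, so at most $2\eta N(\Delta+1)^{kM}=N/2$ slots have $h<kM$. On all other slots $\psi'=\psi$. For each terminal $p$ of the gadget, $\psi'$ therefore equals $\varphi(p)$ on at least $N/2$ of the slots $(p,j)$. Since $\psi'\ge0$, we get $\val(\psi')\ge DNY/2$.
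\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The ratio between the bounds of Lemmas~\ref{lem:no} and~\ref{lem:yes} is
\[\frac{Y}{16(\beta+1)W}\ge\frac{\sqrt s}{192(\beta+1)}>ck^{1/3},\qquad\text{where }c=\frac1{400(\beta+1)} .\]
A $ck^{1/3}$-approximation would thus decide the problem of Theorem~\ref{thm:games} with error probability at most $\frac14$. Then $\mathsf{NP}\subseteq\mathsf{BPP}$, which is equivalent to $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\appendix
\section{The integrality gap}\label{app:gap}

\begin{theorem}
The worst integrality gap of (IP) over instances with $k$ colors is $\Theta(k^{1/3})$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:alg}. For the lower bound we may assume $k\ge8$ and take the gadget of Lemma~\ref{lem:gadget}. Every finite graph has finite covering graphs of arbitrarily large girth, because free groups are residually finite. Let $\widetilde H$ be a cover of $H$ with girth greater than $Y$, and let $q$ be its number of sheets. Merge the $q$ nodes over each terminal $p$ into one vertex, with the same multiplicities as $p$. Join every vertex to a root at cost $M$.

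Dividing the capacities and flows of the gadget equally among the sheets shows that $\LP\le W$. An integral solution $y$ of cost at most $Y$ uses at most $Y$ edges of $\widetilde H$, so these edges form a forest on $V(\widetilde H)$. Lemma~\ref{lem:forest} and~\eqref{eq:weak} then give $Y\le\beta\,w(y)$. Hence $\OPT/\LP\ge Y/(\beta W)\ge\sqrt s/(12\beta)$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:hard}}\label{app:missing}

\subsection{Proof of Claim~\ref{clm:discard}}
\begin{proof}
The expected number of links at a given slot is at most $\Lambda$. Each variable that occurs in the game occurs in at least $\kappa$ constraints, so the expected number of links between two given slots is at most $2D/\kappa$.

Condition on the two slots of one link; the other links are independent of it. By Markov's inequality, each of these slots meets $\Delta$ or more other links with probability at most $\Lambda/\Delta=1/D$. The expected number of paths of $i$ other links between the two slots is at most $\Lambda^{i-1}\cdot2D/\kappa$. Summing over $i<q$ gives at most $q\Lambda^q/\kappa=1/D$.
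\end{proof}

\subsection{Proof of Claim~\ref{clm:forest}}
\begin{proof}
There are $\nu=\Lambda N$ links, counting the discarded ones. Number them $1,\dots,\nu$, with the type of each fixed in advance. Let $F\subseteq\widetilde H$ have at most $\ell$ nodes in each slot, and hence at most $\ell\nu$ nodes in all. Let $F_t$ consist of all nodes of $F$ and those of its edges that come from links $1,\dots,t$.

Call a component \emph{small} if it has fewer than $q$ nodes, and \emph{large} otherwise. Let $U_t$ be the set of nodes in large components of $F_t$, so that $\emptyset=U_0\subseteq U_1\subseteq\cdots$. Link $t$ is \emph{closing} if it contributes an edge of $F$ with both ends in $U_{t-1}$. We show that removing the closing links leaves a forest, and that with good probability no $F$ has many of them.

\paragraph{Step 1: every cycle uses a closing link.}
Each link carries a matching, so consecutive edges of a path or cycle in $\widetilde H$ come from different links. The surviving links have no cycle of length at most $q$. It follows that a small component is a tree and has at most one node in each slot. Moreover, if link $t$ survives, a small component of $F_{t-1}$ cannot meet both of its slots, since link $t$ would then lie on a cycle of at most $q$ links. Therefore:
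\begin{quote}
$(*)$ A small component of $F_{t-1}$ is touched by at most one edge of $F$ from link $t$, and it contains only one end of that edge.
\end{quote}
Take a cycle of $F$, and an edge on it whose link $t$ has the largest number. The cycle lies in $F_t$. If this edge had an end in a small component of $F_{t-1}$, it would be a bridge of $F_t$ by $(*)$. So link $t$ is closing.

\paragraph{Step 2: the sets $U_t$ have a short description.}
Consider a procedure that reveals the links in order, without knowing which are discarded. It keeps a set of \emph{marked} nodes, initially empty, and a pointer. It has the following $\Delta+2\ell+3$ commands.
\begin{itemize}
\item \textsf{next}: reveal the next link, which becomes the current link.
\item \textsf{select}$(i)$, $i\le2\ell$: move the pointer to the $i$th marked node in the two slots of the current link, in a fixed order of the nodes.
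\item \textsf{step}$(i)$, $i\le\Delta$: take the $i$th revealed link at the pointer's slot, move the pointer along its matching, and mark the node reached.
\item \textsf{seed}: read the next label from a separate list, move the pointer to the node with that label in the left slot of the current link, and mark it.
\item \textsf{idle}: do nothing.
\end{itemize}
A command is ignored if it is undefined or would give a slot more than $\ell$ marked nodes. A \emph{script} is a word of $3\ell\nu$ commands, exactly $\nu$ of which are \textsf{next}, together with a list of $\lfloor\ell\nu/q\rfloor$ labels. Since $q^{1/q}\le2$, there are at most $\Gamma^\nu$ scripts. The point is that $\Gamma$ does not depend on $q$ or $\varepsilon$.

For every outcome of the links and every $F$, we construct a script whose marked set is exactly $U_{t-1}$ at the moment link $t$ is revealed, for all $t$. By $(*)$, the set $U_t\setminus U_{t-1}$ is a disjoint union of trees $X$ of two kinds.
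\begin{itemize}
\item $X$ is a small component of $F_{t-1}$, joined by an edge of link $t$ to a node of $U_{t-1}$. We select that node, step across the edge, and traverse $X$ depth-first.
\item $X$ is a large component of $F_t$ that consists of two small components of $F_{t-1}$ and an edge of link $t$. We seed at the left end of this edge and traverse $X$ depth-first.
\end{itemize}
The required steps exist because the slots of a surviving link meet at most $\Delta$ links. Each $X$ takes at most $2|X|$ commands, so we use at most $\nu+2\ell\nu\le3\ell\nu$ commands in all. Each seed leads to at least $q$ newly marked nodes, so we use at most $\ell\nu/q$ labels. Padding gives a script.

\paragraph{Step 3: a union bound over scripts.}
Fix a script in advance and run it on the random links. Call link $t$ a \emph{hit} if its matching joins two nodes that were marked before it was revealed. These marks depend only on links $1,\dots,t-1$. Condition on those links, and let $pp'$ be the type of link $t$.

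Label the game at random as follows. Each left variable picks a uniform slot $(p,j)$ that represents it, and takes the label of a uniform marked node there, or an arbitrary label if there is none. Each right variable does the same with $p'$, independently. The slots picked by the two variables of a uniform constraint have the same distribution as the slots of link $t$. Each slot has at most $\ell$ marks, so the expected fraction of satisfied constraints is at least $\ell^{-2}$ times the conditional probability of a hit. That probability is therefore at most $\ell^2\varepsilon$.

Consequently, a fixed script has more than $\eta N$ hits with probability at most $2^\nu(\ell^2\varepsilon)^{\eta N}$. By~\eqref{eq:eps}, the probability that some script does is at most
\[\Gamma^\nu2^\nu(\ell^2\varepsilon)^{\eta N}=\big((2\Gamma)^\Lambda(\ell^2\varepsilon)^\eta\big)^N\le\tfrac14 .\]
Every closing link of $F$ is a hit for the script built in Step~2. So, outside this event, every $F$ has at most $\eta N$ closing links. By Step~1, removing their edges leaves a forest.
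\end{proof}

\end{document}
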